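\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\arabic*)}

\newcommand{\op}{\mathrm{op}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\Ef}{\mathfrak{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Nsc}{\mathrm{N}^{\mathrm{sc}}}
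\newcommand{\Cfsc}{\mathfrak{C}^{\mathrm{sc}}}
\newcommand{\msSet}{{\mathrm{Set}_{\Delta}^{+}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}

\title{The relative $2$-nerve without straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abell\'an Garc\'ia, Dyckerhoff and Stern showed that the relative $2$-nerve is a right Quillen
equivalence by reducing the claim to Lurie's scaled straightening theorem. We give a short direct
proof. The left adjoint is weakly equivalent to pullback along the simplicial slices of the scaled
nerve, and two homotopies show that this pullback recovers the fibers of a fibration and preserves
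weak equivalences. No straightening theorem is used.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X \to C$ be a Cartesian fibration of ordinary categories. The fiber $X_c$ depends on $c$ only
pseudo-functorially. The comma category $X \times_C C_{c/}$ depends on $c$ strictly, and Cartesian
transport retracts it onto $X_c$. Thus comma categories, localized at their Cartesian morphisms,
invert the Grothendieck construction. We show that this observation still suffices when the base is
a $2$-category and the fibers are $\infty$-categories.

\medskip\noindent
{\bf The relative nerve.}
For an ordinary category $C$, Lurie's relative nerve is right adjoint to the functor which takes a
marked simplicial set $X$ over $\N(C)$ to the diagram $c \mapsto X \times_{\N(C)} \N(C_{c/})$. In
\cite[\S 3.2.5]{HTT}, this adjunction is shown to be a Quillen equivalence by comparison with
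straightening.

\medskip\noindent
{\bf The relative $2$-nerve.}
For a $2$-category $\CC$, Abell\'an Garc\'ia, Dyckerhoff and Stern \cite{ADS} study an analogue
$\chi$, in which certain posets $D^I$ take the place of the standard simplices. We reprove their main
theorem.

\begin{introthm}[\cite{ADS}]\label{thm:main}
For every small $2$-category $\CC$, the relative $2$-nerve is the right adjoint of a Quillen
equivalence
\[
  \Phi : (\msSet)_{/\Nsc(\CC)} \rightleftarrows \Fun_{\msSet}(\CC^{(\op,\op)},\msSet) : \chi
\]
between the scaled Cartesian and the projective model structure. It therefore identifies the
$\infty$-categories which they present, namely those of
\begin{enumerate}[label=\upshape(\Roman*)]
\item functors from $\Nsc(\CC^{(\op,\op)})$ to the $\infty$-bicategory of small $\infty$-categories,
\item locally Cartesian fibrations over $\Nsc(\CC)$ whose restrictions to thin triangles are Cartesian.
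\end{enumerate}
\end{introthm}

The proof in \cite{ADS} has two substantial parts. One is Lurie's scaled straightening theorem
\cite[Theorem 3.8.1]{Goo}. The other is a comparison of $\Phi$ with straightening, which rests on an
inductive computation of the mapping spaces in the images of inner horns under $\Phi$. We need
neither. Put $B = \Nsc(\CC)$, let $B_{c/}$ be the usual slice of the simplicial set $B$, and define
\[
  \Psi(X)(c) = X \times_B B_{c/},
\]
with the marking of Definition \ref{def:psi}. Theorem \ref{thm:main} is a formal consequence of the
fact that $\Phi$ preserves cofibrations and of the following result.

\begin{introthm}\label{thm:psi}
The functor $\Psi$ has the following properties.
\begin{enumerate}
\item If $X$ is fibrant, then the fiber $X_c$ is a deformation retract of $\Psi(X)(c)$.
\item $\Psi$ preserves weak equivalences.
\item There is a functor $\Phi'$ with natural weak equivalences $\Phi \leftarrow \Phi' \to \Psi$.
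\end{enumerate}
\end{introthm}

For (1) we lift the contraction of $B_{c/}$. The only outer horns to be filled lie over single edges
of $B$, so locally Cartesian lifts suffice. For (2) we use a second homotopy, given by postcomposition
with a $1$-morphism. For (3) we observe that the nerves of the posets $D^I$ are themselves values of
$\Psi$, so that (2) already contains all we need to know about their homotopy theory. The results
taken from the literature are stated in \S\ref{sec:prelim}.

The strategy has precedents over bases without noninvertible $2$-morphisms. Rectification over an
ordinary category was proved without straightening by Heuts and Moerdijk \cite{HM} for left
fibrations, and by Nguyen \cite{Ngu} for coCartesian fibrations. Nguyen computes derived fibers by a
pullback of the above kind; see also the proof of straightening by Hebestreit, Heuts and Ruit
\cite{HHR}. The additional difficulty here is that $B_{c/} \to B$ need not be an inner fibration.
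Lax slices and a thickened variant of $\chi$ were used by Abell\'an Garc\'ia and Stern \cite{AS1},
who take Theorem \ref{thm:main} as an input. The same authors obtain an analogue of
Theorem \ref{thm:main} for $2$-Cartesian fibrations, alongside a bicategorical straightening theorem,
in \cite{AS2}. The retract argument in Lemma \ref{lem:spine} is modelled on Joyal's argument for
inner horns \cite[2.3.2.1]{HTT}.

\subsection*{Structure of the paper}

After the preliminaries of \S\ref{sec:prelim}, we recall $\chi$ and construct $\Phi$ and $\Phi'$ in
\S\ref{sec:nerve}. Parts (1) and (2) of Theorem \ref{thm:psi} are proved in \S\ref{sec:key}. Part (3)
and Theorem \ref{thm:main} follow in \S\ref{sec:qe}. The final \S\ref{sec:st}, on which nothing else
depends, recovers the comparison of $\Phi$ with scaled straightening as a corollary.

\section{Preliminaries}\label{sec:prelim}

\subsection{$2$-categories}

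All $2$-categories are small and strict, and all $2$-functors are strict. We write $\circ$ for
vertical and $*$ for horizontal composition of $2$-morphisms. The $2$-category $\OO^n$ has object set
$[n]$, and $\OO^n(i,j)$ is the poset, under inclusion, of subsets of $[n]$ with minimum $i$ and
maximum $j$. Composition is union, and direct images make $\OO^\bullet$ cosimplicial.

An $n$-simplex of the \emph{scaled nerve} $B = \Nsc(\CC)$ is a $2$-functor $\sigma : \OO^n \to \CC$.
Equivalently (see \cite[\S 1.1]{AS1}), it consists of objects $\sigma_i$, morphisms
$\sigma_{ij} = \sigma(\{i,j\})$, and $2$-morphisms
$\sigma_{ijk} : \sigma_{ik} \Rightarrow \sigma_{jk}\sigma_{ij}$, such that $\sigma_{ii}$,
$\sigma_{iij}$, $\sigma_{ijj}$ are identities and
\begin{equation}\label{eq:cocycle}
  (\sigma_{kl} * \sigma_{ijk}) \circ \sigma_{ikl} = (\sigma_{jkl} * \sigma_{ij}) \circ \sigma_{ijl}
  \qquad (i \le j \le k \le l).
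\end{equation}
Simplicial operators act by reindexing. A triangle is \emph{thin} if $\sigma_{012}$ is invertible. We
write $\iota$ for the $n$-simplex of $\Nsc(\OO^n)$ given by the identity of $\OO^n$.

\subsection{Marked simplicial sets}

We use the model structure on $\msSet$ from \cite[\S 3.1]{HTT}. Its cofibrations are the
monomorphisms, so it is left proper. Finite products preserve weak equivalences,
$(\Delta^1)^\sharp \times -$ is a cylinder, and $K \mapsto K^\flat$ takes categorical equivalences to
weak equivalences. Let $\Sp^n = \bigcup_i \Delta^{\{i,i+1\}} \subset \Delta^n$ denote the spine. We
need four standard facts.

\begin{enumerate}[label=(M\arabic*)]
\item\label{m:flat} A map $A \to Y$ in $\msSet$ is a weak equivalence if it is a categorical
equivalence of underlying simplicial sets and is surjective on marked edges. Indeed, it is then the
pushout of $A^\flat \to Y^\flat$ along $A^\flat \to A$.

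\item\label{m:prism} For $0 \le j \le m$, let $\tau_j$ be the simplex
$(0,0),\dots,(0,j),(1,j),\dots,(1,m)$ of $\Delta^1 \times \Delta^m$. This prism is obtained from
$\Delta^1 \times \partial\Delta^m \cup \{1\} \times \Delta^m$ by attaching $\tau_0,\dots,\tau_m$ in
order, with $\tau_j$ attached along $\Lambda^{m+1}_{j+1}$. Only the last horn is outer.

\item\label{m:jt} Let $\mathcal{A}$ be a saturated class of monomorphisms of simplicial sets such
that, for monomorphisms $u$ and $v$, we have $v \in \mathcal{A}$ whenever $u, vu \in \mathcal{A}$. If
$\mathcal{A}$ contains all spine inclusions, then it contains all inner horn inclusions
\cite[Lemma 3.5]{JT}.

\item\label{m:cyl} Let $u : M_0 \to M_1$ be a functor of ordinary categories, and let $E$ be obtained
from $M_0 \amalg M_1$ by setting $E(f,g) = M_1(uf,g)$ for $f \in M_0$, $g \in M_1$. Then the canonical
map $(\N(M_0) \times \Delta^1) \amalg_{\N(M_0) \times \{1\}} \N(M_1) \to \N(E)$ is a categorical
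equivalence \cite[dual of 3.2.2.7(2), $n=1$]{HTT}.
\end{enumerate}

\subsection{Model structures}

Regard $\CC$ as $\msSet$-enriched by taking nerves and marking the invertible $2$-morphisms. Put
$\FF(\CC) = \Fun_{\msSet}(\CC^{(\op,\op)},\msSet)$, and let $R_c = \N(\CC(-,c)^{\op})$ be the
representable functor. In the \emph{projective model structure} on $\FF(\CC)$ \cite[A.3.3.2]{HTT},
fibrations and weak equivalences are defined pointwise. The cofibrations are generated by the maps
$R_c \times A \to R_c \times Y$ with $A \to Y$ a monomorphism, so they are pointwise monomorphisms.
A $2$-functor $g$ induces a Quillen adjunction $g_! \dashv g^*$.

An object of $(\msSet)_{/B}$ is a marked simplicial set $X$ with a map $p : X \to B$ of underlying
simplicial sets. For an $n$-simplex $\sigma$ of $B$, we write $\Delta^n_\sigma$ and $\Sp^n_\sigma$ for
$(\Delta^n)^\flat$ and $(\Sp^n)^\flat$ mapping to $B$ by $\sigma$. Call the following maps in
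$(\msSet)_{/B}$ \emph{elementary}:
\begin{enumerate}[label=(E\arabic*)]
\item\label{e:inner} $(\Lambda^n_i)^\flat \subset (\Delta^n)^\flat$ for $0<i<n$, over any simplex;
\item\label{e:outer} $\Lambda^n_n \subset \Delta^n$ for $n \ge 1$, with $\{n-1,n\}$ as the only
nondegenerate marked edge, over a simplex which factors through the map $\Delta^n \to \Delta^1$
collapsing $[0,n-1]$ (for $n=1$, this is $\{1\} \subset (\Delta^1)^\sharp$);
\item\label{e:comp} $(\Lambda^2_1)^\sharp \cup (\Delta^2)^\flat \subset (\Delta^2)^\sharp$, over a thin
triangle;
\item\label{e:iso} $J^\flat \subset J^\sharp$, over a vertex, where $J$ is the nerve of the free
isomorphism.
\end{enumerate}

\begin{theorem}[Lurie]\label{thm:model}
The category $(\msSet)_{/B}$ has a model structure, called scaled Cartesian, with the following
properties.
\begin{enumerate}
\item The cofibrations are the monomorphisms. The elementary maps are trivial cofibrations.
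\item An object $p : X \to B$ is fibrant if and only if $p$ is a locally Cartesian fibration, its
pullback to each thin triangle is a Cartesian fibration, and the marked edges are the locally
Cartesian ones.
\item A map of fibrant objects is a weak equivalence if and only if it induces a weak equivalence in
$\msSet$ on the fibers over every vertex.
\end{enumerate}
For $B = \Delta^0$, it is the above model structure on $\msSet$.
\end{theorem}

Up to passing to opposites, these statements are part of the construction of the model structure in
\cite[\S 3.2]{Goo}; see also \cite[B.0.20, B.2.2, B.2.4]{HA}. By (2), this model structure presents
(II) of Theorem \ref{thm:main}. As in \cite{ADS}, we take the projective model structure as the
presentation of (I). That interpretation is the standard comparison of models
(\cite[A.3.4.13]{HTT}, \cite[4.2.7]{Goo}) and does not involve $\chi$.

\begin{lemma}\label{lem:fibrant}
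An object with the extension property for all elementary maps is fibrant.
\end{lemma}

\begin{proof}
By \ref{e:inner} and \ref{e:outer}, $p$ is an inner fibration, edges of $B$ have marked lifts with
prescribed target, and marked edges are locally Cartesian. Any locally Cartesian edge is then a
composite, over a degenerate triangle, of an equivalence in a fiber and a marked edge. So it is marked
by \ref{e:iso} and \ref{e:comp}. By \ref{e:comp} again, locally Cartesian edges compose over a thin
triangle, so the pullback to that triangle is Cartesian \cite[2.4.2.8]{HTT}.
\end{proof}

\section{The relative $2$-nerve}\label{sec:nerve}

For a nonempty subset $I \subset [n]$, let $D^I$ be the set of subsets of $I$ containing $\min I$,
ordered by
\[
  S \le T \iff \max S \le \max T \ \text{ and } \ T \subset S \cup [\max S,\max T].
\]
Define $\Df^n \in \FF(\OO^n)$ by $\Df^n(j) = \N(D^{[j,n]})^\flat$, with $\OO^n$ acting by union. Let
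$\Ef^n \subset \Df^n$ be the subfunctor consisting of the simplices $S_0 \le \dots \le S_k$ with
\begin{equation}\label{eq:E}
  S_b \subset S_a \cup \{\max S_b\} \qquad \text{for all } a \le b.
\end{equation}
Direct image along a monotone map $\lambda : [m] \to [n]$ gives maps $\Df^m \to \lambda^*\Df^n$ and
$\Ef^m \to \lambda^*\Ef^n$. Note that $\Ef^n = \Df^n$ for $n \le 1$.

\begin{definition}\label{def:chi}
The \emph{relative $2$-nerve} of $F \in \FF(\CC)$ is the object $\chi(F)$ of $(\msSet)_{/B}$ whose
$n$-simplices over $\sigma : \OO^n \to \CC$ are the maps $\theta : \Df^n \to \sigma^*F$ in
$\FF(\OO^n)$. An edge is marked if $\theta$ takes the edge $\{0\} \le \{0,1\}$ of $\Df^1(0)$ to a
marked edge. Using $\Ef^n$ in place of $\Df^n$ defines a variant $\chi'(F)$.
\end{definition}

\begin{remark}
This is the functor of \cite{ADS}. There $D^I$ is introduced as the homotopy category of a lax slice,
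whose morphisms $S \to T$ are the subsets $U \subset I$ from $\max S$ to $\max T$ with
$T \subset S \cup U$. If such a $U$ exists, then the whole interval is the largest one, which gives the
order above. A simplex of $\chi(F)$ is described there as a compatible family of maps
$\theta_I : \N(D^I)^\flat \to F(\sigma_{\min I})$. Compatibility says that $\theta_I$ is the
restriction of $\theta_{[\min I,n]}$ and that the maps $\theta_{[j,n]}$ form an enriched natural
transformation.
\end{remark}

By definition, $\Hom(\Delta^n_\sigma,\chi(-))$ is corepresented by $\sigma_!\Df^n$. For a vertex $c$
this object is $R_c$, and for an edge $c_0 \to c_1$ it is the mapping cylinder
\begin{equation}\label{eq:cyl}
  \big(R_{c_0} \times (\Delta^1)^\flat\big) \amalg_{R_{c_0} \times \{1\}} R_{c_1}.
\end{equation}
Marked edges are corepresented by \eqref{eq:cyl} with $\sharp$ in place of $\flat$. Every object of
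$(\msSet)_{/B}$ is a colimit of simplices $\Delta^n_\sigma$ and marked edges, so $\chi$ has a left
adjoint $\Phi$. Likewise $\chi'$ has a left adjoint $\Phi'$, with
$\Phi'(\Delta^n_\sigma) = \sigma_!\Ef^n$.

When the base varies, we indicate it by a subscript. For a $2$-functor $g : \CC \to \DD$, the
definition gives
\begin{equation}\label{eq:base}
  \chi_\CC(g^*F) \cong \Nsc(\CC) \times_{\Nsc(\DD)} \chi_\DD(F),
  \qquad\text{hence}\qquad g_!\Phi_\CC(X) \cong \Phi_\DD(X).
\end{equation}
The same holds for $\chi'$ and $\Phi'$.

\begin{proposition}\label{prop:cof}
The functors $\Phi$ and $\Phi'$ preserve cofibrations.
\end{proposition}

\begin{proof}
We treat $\Phi$; for $\Phi'$, replace $\Df^n$ by $\Ef^n$ throughout. By \eqref{eq:base}, it suffices
to consider the generating cofibrations $(\Delta^1)^\flat \subset (\Delta^1)^\sharp$ and
$(\partial\Delta^n)^\flat \subset (\Delta^n)^\flat$ over $\iota$. In $\FF(\OO^n)$, the functor $R_0$ is
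a point at $0$ and empty elsewhere. So a map $G \to G'$ which is injective at $0$ and invertible at all
$j>0$ is a pushout of $R_0 \times G(0) \to R_0 \times G'(0)$, and hence a cofibration. By
\eqref{eq:cyl}, this criterion applies to the image of the first generator.

For the second, fix a simplicial degree $k$. In this degree, $\Df^n$ is a presheaf of sets on the
category whose morphisms $j \to m$ are the chains $U_0 \supset \dots \supset U_k$ in $\OO^n(j,m)$.
Call a $k$-simplex $P_\bullet$ of $\Df^n(m)$ \emph{primitive} if $\bigcap_a P_a = \{m\}$. Each
$k$-simplex $S_\bullet$ of $\Df^n(j)$ is uniquely of the form $U_\bullet \cup P_\bullet$ with
$P_\bullet$ primitive, namely for
\[
  m = \max \textstyle\bigcap_a S_a, \qquad U_a = S_a \cap [j,m], \qquad P_a = S_a \cap [m,n].
\]
So the presheaf is free on the primitive simplices. Left Kan extensions and colimits are computed
degreewise. Therefore $\Phi(\Delta^I)$ is, in degree $k$, the summand generated by the primitive
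simplices with $\bigcup_a P_a \subset I$, and
$\Phi(\partial\Delta^n) = \colim_{I \ne [n]} \Phi(\Delta^I)$ is the summand generated by those with
$\bigcup_a P_a \ne [n]$. The remaining generators have $m=0$. All markings are minimal, so the
criterion applies again.
\end{proof}

\section{Key propositions}\label{sec:key}

Recall that a $k$-simplex of $B_{c/}$ is a map $\Delta^{\{-1,0,\dots,k\}} \to B$ taking $-1$ to $c$.

\begin{definition}\label{def:psi}
For $X \in (\msSet)_{/B}$, put $\Psi^c(X) = X \times_B B_{c/}$. A $k$-simplex thus consists of a
$k$-simplex $x$ of $X$, with image $\rho$ in $B$, morphisms $f_a : c \to \rho_a$, and $2$-morphisms
$\alpha_{ab} : f_b \Rightarrow \rho_{ab}f_a$, such that $\alpha_{aa} = \id$ and
\begin{equation}\label{eq:slice}
  (\rho_{bd} * \alpha_{ab}) \circ \alpha_{bd} = (\rho_{abd} * f_a) \circ \alpha_{ad}
  \qquad (0 \le a \le b \le d \le k).
\end{equation}
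An edge is marked if $x$ is marked and $\alpha_{01}$ is invertible. A $k$-simplex
$(g_a,\ \beta_{ab} : g_b \Rightarrow g_a)$ of $\N(\CC(c',c)^{\op})$ acts by
\[
  (x,\ f_a,\ \alpha_{ab}) \longmapsto (x,\ f_a g_a,\ \alpha_{ab} * \beta_{ab}).
\]
This respects markings, and it respects \eqref{eq:slice} by the interchange law. So
$c \mapsto \Psi^c(X)$ is an object $\Psi(X)$ of $\FF(\CC)$.
\end{definition}

Each functor $\Psi^c$ preserves colimits and monomorphisms. The fiber of $\Psi^c(X) \to B_{c/}$ over
the vertex $\id_c$ is the marked simplicial set $X_c$. The first two parts of Theorem \ref{thm:psi}
read as follows.

\begin{proposition}\label{prop:fiber}
If $X$ is fibrant, then $X_c$ is a deformation retract of $\Psi^c(X)$ with respect to the cylinder
$(\Delta^1)^\sharp \times -$. In particular, $X_c \to \Psi^c(X)$ is a weak equivalence.
\end{proposition}

\begin{proposition}\label{prop:we}
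Each functor $\Psi^c : (\msSet)_{/B} \to \msSet$ preserves weak equivalences.
\end{proposition}

\subsection{Proposition \ref{prop:fiber}}

\begin{proof}
Define $\kappa : \Delta^1 \times B_{c/} \to B_{c/}$ as follows. Given $t : [k] \to [1]$ and a
$k$-simplex of $B_{c/}$, reindex the latter by the map which sends $a$ to $-1$ if $t_a = 0$ and fixes
the other indices. This is a homotopy from the constant map at $\id_c$ to the identity, and it is
stationary at $\id_c$.

Put $Y = \Psi^c(X)$, with projection $q : Y \to B_{c/}$. We construct a lift
$H : \Delta^1 \times Y \to Y$ of $\kappa \circ (\id \times q)$ which agrees with the projection to $Y$
on $\Delta^1 \times X_c \cup \{1\} \times Y$. Since $q$ is a pullback of $p : X \to B$, this is a
lifting problem for $p$. We solve it over the nondegenerate $m$-simplices of $Y$ outside $X_c$, by
induction on $m$, using \ref{m:prism}. For $m=0$, choose a marked edge of $X$. For $m>0$, the simplices
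$\tau_0,\dots,\tau_{m-1}$ only require fillers of inner horns. The image of $\tau_m$ in $B$ is obtained
by reindexing along $(-1,\dots,-1,m)$, and its last edge has already been lifted to a marked edge of
$X$. So the last horn is of type \ref{e:outer}, and it can be filled too.

By construction, $H$ takes $\{0\} \times Y$ into $X_c$. It remains to check that $H$ preserves the
marking of $(\Delta^1)^\sharp \times Y$. Let $y$ be a marked, possibly degenerate, edge of $Y$, so that
$q(y)$ is a thin triangle of $B$. The edges of the square $\kappa(\Delta^1 \times q(y))$ correspond to
this triangle or to degenerate triangles, so their $2$-morphisms are invertible. The image in $X$ of
the square $H(\Delta^1 \times y)$ factors through the Cartesian fibration
$X \times_B \Delta^2 \to \Delta^2$ determined by $q(y)$. Three of its sides are marked, hence
Cartesian: the side $\{1\} \times y$ and the two sides in the direction of $\Delta^1$. By composition
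and cancellation of Cartesian edges \cite[2.4.1.7]{HTT}, the diagonal and the fourth side are
Cartesian, hence marked.
\end{proof}

\subsection{Proposition \ref{prop:we}}

We first construct the second homotopy. Let $0 \le r < n$, and let $\sigma$ be an $n$-simplex of $B$
which factors through the map $i \mapsto \max(i,r)$. For $r=0$ this is no condition. Put
\[
  Y = \Delta^n \times_B B_{c/}, \qquad u = \sigma_{r,r+1}, \qquad
  \gamma_j = \sigma_{r,r+1,j} : \sigma_{rj} \Rightarrow \sigma_{r+1,j}\,u \quad (j>r).
\]
A $k$-simplex of $\Delta^1 \times Y$ is a family $(t_a,i_a,f_a,\alpha_{ab})$, where $t : [k] \to [1]$
and $i : [k] \to [n]$ are monotone. Say that the index $a$ \emph{moves} if $(t_a,i_a) = (1,r)$.

\begin{lemma}\label{lem:slide}
There is a map $h : \Delta^1 \times Y \to Y$ which replaces $(i_a,f_a)$ by $(r+1,uf_a)$ whenever $a$
moves, and replaces $\alpha_{ab}$ by
\[
  \begin{cases}
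    u * \alpha_{ab} & \text{if $b$ moves,}\\
    (\gamma_{i_b} * f_a) \circ \alpha_{ab} & \text{if $a$ moves and $b$ does not,}\\
    \alpha_{ab} & \text{otherwise.}
  \end{cases}
\]
\end{lemma}

\begin{proof}
The moving indices form an interval. If it is nonempty, then $i_a \le r$ before it and $i_a > r$ after
it. So the new data have the correct sources and targets. They are normalized, and the formulas
commute with reindexing. We check \eqref{eq:slice} according to the last of $a \le b \le d$ which
moves; if none does, the equation is unchanged.

If it is $d$, the old equation reads $\alpha_{ab} \circ \alpha_{bd} = \alpha_{ad}$, and the new one is
obtained by applying $u * -$.

If it is $b$, put $j = i_d$. The old equation reads
$(\sigma_{rj} * \alpha_{ab}) \circ \alpha_{bd} = \alpha_{ad}$. Whether or not $a$ moves, the new one is
\[
  (\sigma_{r+1,j} * u * \alpha_{ab}) \circ (\gamma_j * f_b) \circ \alpha_{bd}
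  = (\gamma_j * f_a) \circ \alpha_{ad},
\]
which follows by the interchange law.

If it is $a$, put $j = i_b$ and $l = i_d$. After substituting the old equation, the two sides of the
new one are $(\delta * f_a) \circ \alpha_{ad}$ for
$\delta = (\sigma_{jl} * \gamma_j) \circ \sigma_{rjl}$ and
$\delta = (\sigma_{r+1,j,l} * u) \circ \gamma_l$. These agree by \eqref{eq:cocycle}.
\end{proof}

\begin{lemma}\label{lem:spine}
For every $n$-simplex $\sigma$ of $B$ with $n \ge 1$, the map
$\Psi^c(\Sp^n_\sigma) \to \Psi^c(\Delta^n_\sigma)$ is a weak equivalence.
\end{lemma}

\begin{proof}
All marked edges lie over vertices of $\Delta^n$. So by \ref{m:flat} it suffices to show that the
underlying map is inner anodyne. Let $n \ge 2$, take $r=0$, and let $A \subset Y$ be the preimage of
$\Delta^{\{0,1\}} \cup \Delta^{[1,n]}$. By induction on $n$, we need only show that $A \subset Y$ is
inner anodyne.

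Let $\epsilon : Y \to \Delta^1$ be given by $\min(i_a,1)$. Let $W \subset \Delta^1 \times Y$ be spanned
by the vertices $(t,y)$ with $t \ge \epsilon(y)$, and put
$W' = W \cap (\Delta^1 \times A \cup \{1\} \times Y)$. Consider an $m$-simplex of $Y$ outside $A$. Its
vertices with $\epsilon = 0$ are $0,\dots,l$ for some $l<m$, so the part of its prism in $W$ is
$\tau_0 \cup \dots \cup \tau_l$. By \ref{m:prism}, the inclusion $W' \subset W$ is inner anodyne.

The map $h$ takes both $\Delta^1 \times A$ and $\{1\} \times Y$ into $A$. We obtain a diagram
\[
\begin{tikzcd}[column sep=large]
  A \ar[r] \ar[d] & W' \ar[r] \ar[d] & A \ar[d] \\
  Y \ar[r,"{(\epsilon,\id)}"] & W \ar[r,"h"] & Y.
\end{tikzcd}
\]
No index moves in a simplex in the image of $(\epsilon,\id)$, so the rows compose to identities. Thus
$A \subset Y$ is a retract of $W' \subset W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:we}]
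We first show that $\Psi^c$ takes elementary maps to trivial cofibrations.

\ref{e:inner} Consider the monomorphisms $K \to L$ such that $\Psi^c(K^\flat) \to \Psi^c(L^\flat)$ is a
weak equivalence for every map $L \to B$. This class satisfies the hypotheses of \ref{m:jt}, by
Lemma \ref{lem:spine}.

\ref{e:outer} Write $A \subset Y$ for the image under $\Psi^c$, and take $r = n-1$ in
Lemma \ref{lem:slide}. An edge of $Y$ is marked when $\alpha_{01}$ is invertible and either $i_0 = i_1$
or $(i_0,i_1) = (n-1,n)$. Since $\gamma_n$ is an identity, $h$ preserves these conditions, so it is a
map $(\Delta^1)^\sharp \times Y \to Y$. A simplex lies in $A$ when $i$ omits some value less than $n$.
So $h$ starts at the identity, preserves $A$, and ends in $A$. Hence $A \subset Y$ is a homotopy
equivalence.

\ref{e:comp} Let $\sigma$ be the thin triangle. The newly marked edges are the edges
$(f_0,f_2,\alpha_{02})$ over $\{0,2\}$ with $\alpha_{02}$ invertible. Each is the long edge of the
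triangle given by
\[
  f_1 = \sigma_{01}f_0, \qquad \alpha_{01} = \id, \qquad
  \alpha_{12} = (\sigma_{012} * f_0) \circ \alpha_{02},
\]
whose other two edges are already marked. So the map is a pushout of a coproduct of maps
\ref{e:comp} in $\msSet$.

\ref{e:iso} Over the vertex $c'$, we obtain the product of $J^\flat \subset J^\sharp$ with $R_{c'}(c)$.

Now the small object argument for the elementary maps gives a natural trivial cofibration
$X \to \widehat{X}$ which $\Psi^c$ takes to a weak equivalence. By Lemma \ref{lem:fibrant},
$\widehat{X}$ is fibrant. It therefore suffices to treat weak equivalences between fibrant objects.
These are preserved by Theorem \ref{thm:model}(3) and Proposition \ref{prop:fiber}.
\end{proof}

\section{The Quillen equivalence}\label{sec:qe}

\subsection{The comparison maps}

Besides $\iota$, for which $\iota_{ij} = \{i,j\}$, the nerve of $\OO^n$ has an $n$-simplex $\bar\iota$
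with $\bar\iota_{ij} = [i,j]$ and $\bar\iota_{ijk} = \id$. These two simplices have the same spine.
Since $2$-morphisms in $\OO^n$ are inclusions, a simplex of $\Psi^j(\Delta^n_\iota)$ is just a sequence
of sets $S_a \in \OO^n(j,i_a)$ with $i_a \le i_b$ and $S_b \subset S_a \cup \{i_a,i_b\}$ for $a \le b$.
For $\bar\iota$, the last condition becomes $S_b \subset S_a \cup [i_a,i_b]$. In other words,
\begin{equation}\label{eq:key}
  \Psi(\Sp^n_\iota) = \Psi(\Sp^n_{\bar\iota})
  \quad\subset\quad \Psi(\Delta^n_\iota) = \Ef^n
  \quad\subset\quad \Psi(\Delta^n_{\bar\iota}) = \Df^n .
\end{equation}

Now let $\CC$ be arbitrary. The inclusions $\Ef^n \subset \Df^n$ induce a restriction map
$\chi \to \chi'$, and hence a natural transformation $\xi : \Phi' \to \Phi$. Next, an $n$-simplex $x$
of $X$ over $\sigma$ determines a map $\Ef^n \to \sigma^*\Psi(X)$, namely
\begin{equation}\label{eq:zeta}
  (S_0,\dots,S_k) \longmapsto
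  \big(\, i^*x,\ \ \sigma(S_a),\ \ \sigma(S_b \subset S_a \cup \{i_b\}) \,\big),
  \qquad i_a = \max S_a.
\end{equation}
The inclusions used here exist by \eqref{eq:E}. As $\sigma$ is a $2$-functor, the right side satisfies
\eqref{eq:slice} and the map commutes with the action of $\OO^n$. The construction is compatible with
simplicial operators on $x$. If $x$ is a marked edge, then $\{0\} \le \{0,1\}$ goes to an edge with
$\alpha_{01} = \id$, which is marked. So we have a natural map $X \to \chi'\Psi(X)$. Let
$\zeta : \Phi' \to \Psi$ be its adjoint.

\subsection{Comparison for simplicial sets}

We use the usual induction over cells.

\begin{lemma}\label{lem:cells}
Let $\eta$ be a natural transformation between functors $(\msSet)_{/B} \to \FF(\CC)$ which preserve
colimits and monomorphisms. If $\eta$ is a weak equivalence on all $\Delta^m_\sigma$ with $m \le n$,
then it is so on all minimally marked objects of dimension at most $n$. If it is a weak equivalence on
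all $\Delta^m_\sigma$ and on all marked edges $(\Delta^1)^\sharp \to B$, then it is so on all objects.
\end{lemma}

\begin{proof}
Evaluate at an object of $\CC$. Since all marked simplicial sets are cofibrant, the class of objects on
which $\eta$ is a weak equivalence is closed under coproducts, pushouts along monomorphisms, and unions
of increasing sequences. Induct over the skeleta, and then attach the markings.
\end{proof}

\begin{proposition}\label{prop:compare}
The maps $\Phi(X) \xleftarrow{\ \xi\ } \Phi'(X) \xrightarrow{\ \zeta\ } \Psi(X)$ are weak equivalences
for all $\CC$ and all $X$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:cof} and Lemma \ref{lem:cells}, it suffices to treat simplices and marked
edges.

In dimensions at most $1$, the map $\xi$ is invertible. For $n \ge 2$, Lemma \ref{lem:spine} and
\eqref{eq:key} show that $\Ef^n \subset \Df^n$ is a weak equivalence. Both objects are cofibrant by
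Proposition \ref{prop:cof}. So $\xi : \sigma_!\Ef^n \to \sigma_!\Df^n$ is a weak equivalence for every
$\sigma$.

We turn to $\zeta$. On a vertex $c_0$ it is the identity of $R_{c_0}$. Let $e : c_0 \to c_1$ be an edge.
By \eqref{eq:cyl}, the value of $\zeta$ on $\Delta^1_e$ at $c$ is the map \ref{m:cyl} for the functor
$e \circ - : \CC(c,c_0)^{\op} \to \CC(c,c_1)^{\op}$. It is surjective on marked edges, so it is a weak
equivalence by \ref{m:flat}. If the edge is marked, then the inclusions of $R_{c_1}$ into the source and
the target of $\zeta$ are weak equivalences, by the marked version of \eqref{eq:cyl} and by
Proposition \ref{prop:we}. So $\zeta$ is a weak equivalence in this case too.

Finally, let $n \ge 2$ and consider the square
\[
\begin{tikzcd}
  \Phi'(\Sp^n_\sigma) \ar[r] \ar[d,"\zeta"'] & \Phi'(\Delta^n_\sigma) \ar[d,"\zeta"] \\
  \Psi(\Sp^n_\sigma) \ar[r] & \Psi(\Delta^n_\sigma).
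\end{tikzcd}
\]
The left map is a weak equivalence because the spine has dimension $1$, and the bottom map is one by
Lemma \ref{lem:spine}. For $\CC = \OO^n$ and $\sigma = \iota$, the right map is the identity of $\Ef^n$,
so the top map is a trivial cofibration. For general $\sigma$, the top map is the image of this trivial
cofibration under $\sigma_!$, by \eqref{eq:base}. So it is a weak equivalence, and hence so is the
right map.
\end{proof}

This completes the proof of Theorem \ref{thm:psi}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functor $\Phi$ preserves cofibrations by Proposition \ref{prop:cof}, and weak equivalences by
Propositions \ref{prop:we} and \ref{prop:compare}. So $\Phi \dashv \chi$ is a Quillen adjunction. Over
the terminal $2$-category $*$, the functor $\Psi$ is the identity of $\msSet$. Hence
$\Phi_* \dashv \chi_*$ is a Quillen equivalence by Proposition \ref{prop:compare}.

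For general $\CC$, let $F$ be fibrant. We must show that a map $g : \Phi(X) \to F$ is a weak
equivalence if and only if its adjoint $g^\vee : X \to \chi(F)$ is one. Since $g^\vee$ extends along the
trivial cofibration $X \to \widehat{X}$, we may assume that $X$ is fibrant. By \eqref{eq:base}, the
fiber of $g^\vee$ over $c$ is a map $g^\vee_c : X_c \to \chi_*(F(c))$. It is adjoint to the composite
\[
  \Phi_*(X_c) \xrightarrow{\ \mu\ } \Phi(X)(c) \xrightarrow{\ g_c\ } F(c),
\]
where $\mu$ is adjoint to the fiber of the unit $X \to \chi\Phi(X)$. Define $\mu'$ in the same way from
$\Phi'$. In the diagram
\[
\begin{tikzcd}
  \Phi_*(X_c) \ar[d,"\mu"'] & \Phi'_*(X_c) \ar[l,"\xi"'] \ar[r,"\zeta"] \ar[d,"{\mu'}"] & X_c \ar[d,hook] \\
  \Phi(X)(c) & \Phi'(X)(c) \ar[l,"\xi"'] \ar[r,"\zeta"] & \Psi^c(X),
\end{tikzcd}
\]
the left square commutes because $\chi \to \chi'$ is compatible with \eqref{eq:base}. The right square
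commutes by \eqref{eq:zeta}, applied with $\sigma$ constant at $c$. Propositions \ref{prop:fiber} and
\ref{prop:compare} now show that $\mu$ is a weak equivalence. By the case of the terminal $2$-category,
$g_c$ is therefore a weak equivalence if and only if $g^\vee_c$ is one. Since $X$ and $\chi(F)$ are
fibrant, Theorem \ref{thm:model}(3) finishes the proof.
\end{proof}

\subsection{Comparison with scaled straightening}\label{sec:st}

We end by deducing the comparison from which \cite{ADS} derives Theorem \ref{thm:main}. Scale
$X \times \Delta^1$ by the degenerate triangles, the triangles $(x,0) \to (y,0) \to (y,1)$ for all edges
$x \to y$, and the triangles $(x,0) \to (x,1) \to (y,1)$ for all marked edges $x \to y$. Using the scaled
rigidification $\Cfsc$, put
\[
  \CC(X) = \CC \amalg_{\Cfsc[X \times \{0\}]} \Cfsc[X \times \Delta^1] \amalg_{\Cfsc[X \times \{1\}]} \{v\},
  \qquad \St(X)(c) = \Map_{\CC(X)}(c,v)^{\op}.
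\]
This is the contravariant form of scaled straightening. It is a left Quillen functor and commutes with
base change in the sense of \eqref{eq:base} \cite[\S\S 3.5, 3.6]{Goo}.

\begin{corollary}[\cite{ADS}]
There is a natural weak equivalence $\eta : \St \to \Phi$.
\end{corollary}

\begin{proof}
We use the same map as \cite{ADS}. The morphisms of $\Cfsc[\Delta^n \times \Delta^1]$ are chains
$K_0 \times \{0\} \cup K_1 \times \{1\}$ in $[n] \times [1]$, ordered by inclusion. If $K_0$ and $K_1$
are nonempty, send this chain to $K_0 \cup \{\min K_1\} \in D^{[\min K_0,n]}$. The assignment reverses
the order and is natural in $[n]$. It takes precomposition with chains in $[n] \times \{0\}$ to the
action of $\OO^n$, and it is invariant under postcomposition with chains in $[n] \times \{1\}$.
Combined with the unit $X \to \chi\Phi(X)$, it therefore defines $\eta$, compatibly with base change.
Markings are preserved, because the two kinds of nondegenerate thin triangles go to a degenerate edge
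and to the edge $\{0\} \le \{0,1\}$, respectively.

On vertices, $\eta$ is invertible. On the edge $\iota$ of $\Nsc(\OO^1)$, marked or not, it is invertible
at $1$. At $0$ it is the map $\Lambda^2_2 \to \Delta^1$ which collapses one marked edge, and this is a
weak equivalence by left properness. By base change, $\eta$ is a weak equivalence on all edges, and
hence on spines. Both $\St$ and $\Phi$ are left Quillen, so they take spine inclusions to weak
equivalences. Thus $\eta$ is a weak equivalence on all simplices, and Lemma \ref{lem:cells} applies.
\end{proof}

\end{document}
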